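\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sxs}{S^2\!\times\!S^2}
\newcommand{\CPbar}{\overline{\mathbb{C}P}{}^2}
\newcommand{\dint}{d_{\mathrm{int}}}
\newcommand{\dext}{d_{\mathrm{ext}}}
\newcommand{\s}{\mathfrak{s}}

\title{Trading internal stabilizations for external ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if two 2-spheres in a 4-manifold become smoothly isotopic after $n$ internal stabilizations, then they become smoothly isotopic after $n$ external stabilizations. The same holds in every genus when the peripheral subgroup is generated by a meridian. This answers a question of Auckly in the negative for such surfaces, and we show that the answer changes without the hypothesis. In the other direction, we find exotic 2-spheres in $K3\#(\sxs)$ whose exteriors remain nondiffeomorphic after any prescribed number of internal stabilizations.
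\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

There are two standard ways to dissolve a pair of \emph{exotic} surfaces in a 4-manifold $X$, that is, surfaces that are topologically but not smoothly isotopic. An \emph{external stabilization} sums $X$ with $\sxs$ away from the surfaces. An \emph{internal stabilization} sums each surface with an unknotted torus. When $X$ is closed and simply connected, enough external stabilizations make the surfaces smoothly isotopic, by work of Perron \cite{Per} and Quinn \cite{Qui}; see \cite{GOP} for other ambient manifolds. Baykur--Sunukjian \cite{BS} proved the internal analogue when the complements have cyclic fundamental group. We write $\dext(\Sigma_0,\Sigma_1)$ and $\dint(\Sigma_0,\Sigma_1)$ for the least number of stabilizations of each kind that makes $\Sigma_0$ and $\Sigma_1$ smoothly isotopic, allowing the value $\infty$.

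It is natural to ask how these two distances compare. Hayden--Kang--Mukherjee \cite{HKM} found exotic spheres in a 4-manifold with boundary for which both are at least two. Auckly \cite{Auc} then found exotic surfaces in closed 4-manifolds with $\dext=1$ and $\dint$ arbitrarily large, and he asked about the converse.

\begin{question*}[{\cite[\S1]{Auc}}]
Are there surfaces related by one internal stabilization that require many external stabilizations to become isotopic?
\end{question*}

The \emph{peripheral subgroup} of a surface $\Sigma\subset X$ is the image in $\pi_1(X\setminus\Sigma)$ of the fundamental group of its normal circle bundle. We call $\Sigma$ \emph{meridional} if this subgroup is generated by a meridian. Every sphere and every disk is meridional. So is every surface in a simply connected 4-manifold whose complement has cyclic fundamental group. For all these surfaces the answer is no.

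\begin{theorem}\label{thm:main}
Let $\Sigma_0$ and $\Sigma_1$ be compact, connected, oriented surfaces, properly embedded in a compact, connected, oriented 4-manifold $X$. If $\Sigma_0$ is meridional, then
\[
\dext(\Sigma_0,\Sigma_1)\le \dint(\Sigma_0,\Sigma_1).
\]
\end{theorem}

The key idea comes from \cite{HKM}. There it is shown that, for a sphere $S$ of square zero, a log transform on $S\#T^2$ turns the added handle into an $\sxs$ summand of the manifold obtained by surgery on $S$. That argument discards the surface and yields only a diffeomorphism. It also relies on the log transform being independent of a choice of curve on the torus. We make the same trade inside $X\#(\sxs)$, where it yields an isotopy (Lemma~\ref{lem:trade}), and we prove the required independence of the curve in every genus (Proposition~\ref{prop:reach}).

Without a hypothesis on the peripheral subgroup, the answer to the question as posed is yes.

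\begin{theorem}\label{thm:infinite}
There is a closed, simply connected 4-manifold containing closed, connected, oriented surfaces with $\dint=1$ and $\dext=\infty$.
\end{theorem}

Finally, we show that Theorem~\ref{thm:main} has no converse even if isotopy is relaxed to diffeomorphism. Auckly's surfaces cannot show this, because they are related by ambient diffeomorphisms. As in \cite{HKM}, our spheres lie in a stabilized manifold and remember which exotic manifold was stabilized.

\begin{theorem}\label{thm:exteriors}
For every $n\ge1$, the manifold $K3\#(\sxs)$ contains infinitely many topologically isotopic 2-spheres, any two of which have $\dext=1$, whose exteriors remain pairwise nondiffeomorphic after $n$ internal stabilizations.
\end{theorem}

To our knowledge, these are the first exotic surfaces in a closed orientable 4-manifold that are known to remain smoothly inequivalent after even one internal stabilization. The examples in \cite{HKM} and \cite{Gut} lie in manifolds with boundary, and those in \cite{GK} lie in non-orientable manifolds.

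\begin{remark}
\textbf{(a)} Auckly--Kim--Melvin--Ruberman--Schwartz \cite{AKMRS} proved that $\dext\le1$ for homologous closed surfaces of the same genus in a simply connected 4-manifold, provided that their class is not characteristic and their complements are simply connected. Malech \cite{Mal} used a relation between the two kinds of stabilization to show that one external stabilization suffices for several explicit constructions. Theorem~\ref{thm:main} assumes nothing about the homology class, about how the surfaces were built, or about what the isotopy does to the added handles.
\textbf{(b)} The surfaces in Theorem~\ref{thm:infinite} are distinguished by their peripheral data, so they are not an exotic pair. We do not decide Auckly's question for exotic pairs of positive genus that are not meridional.
\end{remark}

\section{Some topological constructions}\label{sec:background}

Manifolds and maps are smooth unless we say otherwise. Surfaces are connected and oriented, isotopies fix the boundary, and $\simeq$ denotes isotopy. The trace of an isotopy of a surface misses some small ball, so isotopic surfaces remain isotopic after an external stabilization. The position of the summing ball is immaterial, because the complement of finitely many surfaces is connected.

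\subsection{Compressing disks}
Let $F\subset X$ be a surface with exterior $E$, and let $\alpha$ be a simple closed curve in the interior of $F$. A \emph{lift} of $\alpha$ is a section of the normal circle bundle of $F$ over $\alpha$. A \emph{membrane} with \emph{curve} $\alpha$ is a proper, generically immersed disk $P$ in $E$ whose boundary is a lift of $\alpha$. Lifts differ by multiples of the meridian. Hence if $F$ is meridional, every simple closed curve in $F$ is the curve of a membrane.

The normal direction to $\alpha$ in $F$ gives a normal vector field to $P$ along $\partial P$. Let $e(P)\in\Z$ be the Euler number of the normal bundle of $P$ relative to this field. Adding a local kink changes $e(P)$ by $\pm2$.

A \emph{compressing disk} is an embedded membrane $D$ with $e(D)=0$. Extend $D$ radially to $\alpha$ and thicken it to $D\times[-1,1]$ using an extension of the vector field. Replacing $\alpha\times[-1,1]\subset F$ by $D\times\{\pm1\}$ gives a surface $F_D$. It is well defined up to isotopy, since $\pi_2(S^1)=0$.

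Two compressing disks are \emph{dual} if they are disjoint in $E$ and their curves meet transversely in one point. (These are Kawauchi's orthogonal 2-handle pairs \cite{Kaw}.) The two meridian disks of the unknotted torus give a dual pair $(D,D')$ for $F=\Sigma\#T^2$, with $F_D\simeq\Sigma$. The converse is well known.

\begin{lemma}\label{lem:dual}
If $D$ and $D'$ are dual, then $F_D\simeq F_{D'}$ and $F\simeq F_D\#T^2$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the curves of $D$ and $D'$, and let $N\subset F$ be a one-holed torus neighborhood of $\alpha\cup\beta$. Over the point $\alpha\cap\beta$ the two lifts are distinct. We can make them antipodal by an isotopy of $D'$ that avoids $D$. There is then a normal vector field on $N$ that points toward $D$ along $\alpha$ and away from $D'$ along $\beta$. Use it to thicken $N$ to $N\times[-\epsilon,\epsilon]$, and attach the thickened disks to the top and bottom.

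The result is an embedded 3-ball that meets $F$ in $N$, and $N$ is the standard one-holed torus in this ball. The curve $\partial N$ divides the boundary of the ball into two disks. Replacing $N$ by one or the other gives $F_D$ or $F_{D'}$. Both claims follow.
\end{proof}

\subsection{Tubing and rim spheres}\label{subsec:tubing}
We use Norman's trick \cite{Nor} in the following form. Let $P$ and $D$ be transverse membranes. Let $G\subset E$ be an embedded sphere with trivial normal bundle that meets $D$ transversely in one point. A point of $P\cap D$ can be removed by tubing $P$, along an arc in $D$, into a parallel copy of $G$. Using disjoint arcs and disjoint copies of $G$, we can remove all of $P\cap D$. The arcs may avoid any given finite set, so any new intersections of $P$, with itself or with another surface, lie on the copies of $G$. When $P=D$, the same move removes all the double points of $P$. Normal Euler numbers add under tubing, so $e(P)$ does not change.

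A compressing disk $D$ with curve $\alpha$ provides such a sphere. Push the torus formed by the normal circles over $\alpha$ slightly into $E$. It meets $D$ in a circle. The direction of the normal circles is a normal field to $D$ along that circle, and it extends over the subdisk bounded by the circle because $e(D)=0$. So we can surger the torus using two parallel copies of this subdisk. We obtain an embedded \emph{rim sphere} $R(D)$, disjoint from $D$. It is homologous to the torus, so its normal bundle is trivial.

Suppose that $P$ is a membrane disjoint from $D$ whose curve meets $\alpha$ transversely once. If the construction is performed close enough to $\partial E\cup D$, then $R(D)$ meets $P$ transversely in exactly one point.

\section{Proof of the main theorem}\label{sec:proof}

We begin with the trade itself. It compares two destabilizations of one surface, provided that their curves are suitably placed.

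\begin{lemma}\label{lem:trade}
Let $(D_0,D_0')$ and $(D_1,D_1')$ be dual pairs for $F\subset X$. If the curves of $D_0$ and $D_1$ meet transversely in one point, then $F_{D_0}\simeq F_{D_1}$ in $X\#(\sxs)$.
\end{lemma}

\begin{proof}
By general position, the four disks have disjoint boundaries and meet transversely. Form the connected sum away from them and from $F$. Let $A=S^2\times\{\mathrm{pt}\}$ and $B=\{\mathrm{pt}\}\times S^2$ be the usual spheres in the new summand.

Tube $D_0$ to $A$ along an arc that misses $B$ and the other disks. The result is a compressing disk $\widehat D_0$. It is still dual to $D_0'$, and it meets $B$ once.

Next, remove the points of $D_1\cap\widehat D_0$ by tubing $D_1$ into parallel copies of $B$, along arcs in $\widehat D_0$ that avoid $D_1'$. The copies of $B$ miss each other, $D_1$ and $D_1'$. So the result is a compressing disk $\widehat D_1$ that is disjoint from both $\widehat D_0$ and $D_1'$. By the hypothesis on the curves, it is dual to both.

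Thus consecutive disks in the list $D_0,D_0',\widehat D_0,\widehat D_1,D_1',D_1$ are dual. Lemma~\ref{lem:dual} gives
\[
F_{D_0}\simeq F_{D_0'}\simeq F_{\widehat D_0}\simeq F_{\widehat D_1}\simeq F_{D_1'}\simeq F_{D_1}.\qedhere
\]
\end{proof}

It remains to put the curves in this position without spending another stabilization. The next lemma is a form of the fact that a 1-handle is determined by the homotopy class of its core (cf.\ \cite{Boy,BS}). We write $\tau_\alpha$ for the Dehn twist about $\alpha$.

\begin{lemma}\label{lem:newdual}
Let $(D,D')$ be a dual pair for $F$, and let $\alpha$ be the curve of $D$. Let $\gamma_0,\gamma_1\subset F$ be simple closed curves that each meet $\alpha$ transversely once, with $\gamma_1$ isotopic to $\tau_\alpha^{\pm1}(\gamma_0)$. If $\gamma_0$ is the curve of a membrane, then $\gamma_0$ or $\gamma_1$ is the curve of a compressing disk dual to $D$.
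\end{lemma}

\begin{proof}
We first show that $\gamma_0$ or $\gamma_1$ has a membrane with $e$ even. This is the calculation that makes Rokhlin's form quadratic. Let $P_0$ be a membrane for $\gamma_0$, and let $N$ be a one-holed torus neighborhood of $\alpha\cup\gamma_0$. Move $\partial P_0$ so that the two lifts agree over $\alpha\cap\gamma_0$, and extend them to a section $u$ of the normal circle bundle over $N$.

Let $K$ be obtained from $N$ by attaching 2-cells along $\alpha$ and $\gamma_0$. This complex is contractible, and $u$, $D$ and $P_0$ define a map $K\to E$. The pullback of $TX$ to $K$ has a unique spin structure. Since $u$ trivializes the normal bundle of $N$, this induces a spin structure on $N$. Let $q\colon H_1(N;\Z/2)\to\Z/2$ be its quadratic form \cite{Joh}.

A null-homotopy in $K$ of a simple closed curve $c\subset N$ gives a membrane for $c$. Its Euler number is even exactly when the spin structure on $c$ bounds, that is, when $q(c)=0$. Now $q(\alpha)=0$, so
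\[
q(\tau_\alpha^{\pm1}\gamma_0)=q(\gamma_0)+q(\alpha)+1=q(\gamma_0)+1.
\]
Hence one of $\gamma_0,\gamma_1$ has a membrane $P$ with $e(P)$ even.

Make $P$ transverse to $D$, and add kinks until $e(P)=0$. The rim sphere $R(D')$ meets $D$ once, so we can tube $P$ into copies of it until $P\cap D=\emptyset$. After this, a sufficiently thin rim sphere $R(D)$ meets $P$ once and misses $D$. Tubing $P$ into copies of $R(D)$ removes its double points and keeps it disjoint from $D$. The resulting disk is embedded, has $e=0$, and is dual to $D$.
\end{proof}

We cannot control which of the two curves occurs, so we need both to be useful. The following variant of Lickorish's reduction of intersection numbers \cite{Lic} arranges this.

\begin{lemma}\label{lem:curves}
Let $\alpha,\delta\subset F$ be nonseparating simple closed curves that meet transversely in $i\ne1$ points. Then there are simple closed curves $\gamma_0,\gamma_1$, each meeting $\alpha$ transversely once, with $\gamma_1$ isotopic to $\tau_\alpha^{\pm1}(\gamma_0)$, such that
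\begin{enumerate}
\item[(a)] if $i\ge2$, each meets $\delta$ transversely in fewer than $i$ points;
\item[(b)] if $i=0$, each meets $\delta$ transversely in one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is an embedded arc with interior disjoint from $\alpha$, which leaves $\alpha$ to the left at $p$ and returns from the right at $p'\neq p$. Close $\kappa$ up using either of the two arcs of $\alpha$ between $p$ and $p'$. After a small perturbation, the two resulting curves each cross $\alpha$ once, and they differ by $\tau_\alpha^{\pm1}$. It remains to choose $\kappa$.

(a) The curve $\delta$ cuts $\alpha$ into $i$ open \emph{segments}. Call the components of $F\setminus(\alpha\cup\delta)$ \emph{regions}. Each region abuts some segment.

We claim that some region abuts both sides of $\alpha$. If not, label each region by the side that it abuts. Two regions that are adjacent across an arc of $\delta\setminus\alpha$ have the same label, as one sees near an end of that arc. So the labels disconnect $F\setminus\alpha$, which is impossible.

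Let $R$ be such a region. If $R$ abutted only one segment $s$, then $R\cup s$ would be a component of $F\setminus\delta$ that misses the other segments, and $\delta$ would separate. So $R$ abuts at least two segments. It follows that $R$ abuts the left side of one segment and the right side of a different one. Let $\kappa$ join these through $R$. Each arc of $\alpha$ between $p$ and $p'$ then contains at least one point of $\delta$, and hence at most $i-1$.

(b) It suffices to find $\kappa$ crossing $\delta$ exactly once. If $F\setminus(\alpha\cup\delta)$ is connected, join the left side of $\alpha$ to one side of $\delta$, and the other side of $\delta$ to the right side of $\alpha$, by disjoint arcs. Otherwise $F\setminus(\alpha\cup\delta)$ has two components. Since neither curve separates $F$, each component abuts one side of each curve, and we take one arc in each.
\end{proof}

\begin{proposition}\label{prop:reach}
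Let $F\subset X$ be meridional, let $(D,D')$ be a dual pair, and let $\delta\subset F$ be a nonseparating simple closed curve. Then there is a dual pair $(D_*,D_*')$ such that $F_{D_*}\simeq F_D$ in $X$ and the curve of $D_*$ meets $\delta$ transversely once.
\end{proposition}

\begin{proof}
The curve $\alpha$ of $D$ is nonseparating, since it meets the curve of $D'$ once. After a small isotopy of the pair, $\alpha$ meets $\delta$ transversely in $i$ points. If $i=1$ we are done. Otherwise take $\gamma_0,\gamma_1$ from Lemma~\ref{lem:curves}. Since $F$ is meridional, $\gamma_0$ has a membrane. By Lemma~\ref{lem:newdual}, one of the two curves is the curve of a compressing disk $D''$ dual to $D$.

Replace $(D,D')$ by $(D'',D)$. By Lemma~\ref{lem:dual}, $F_{D''}\simeq F_D$. This step lowers $i$ if $i\ge2$, and it gives $i=1$ if $i=0$. So we reach $i=1$ after finitely many steps.
\end{proof}

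\subsection{Proof of the main theorem}
Neither kind of stabilization changes the fundamental group of the complement or the peripheral subgroup. So both kinds preserve the property of being meridional.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $\Sigma_0\#T^2\simeq\Sigma_1\#T^2$. By isotopy extension, the meridional surface $F=\Sigma_0\#T^2$ has dual pairs $(D_0,D_0')$ and $(D_1,D_1')$ with $F_{D_j}\simeq\Sigma_j$. Apply Proposition~\ref{prop:reach} to the first pair, with $\delta$ the curve of $D_1$. We may then assume that the curves of $D_0$ and $D_1$ meet transversely once. Lemma~\ref{lem:trade} gives $\Sigma_0\simeq\Sigma_1$ in $X\#(\sxs)$.

Now suppose that $\Sigma_0\#nT^2\simeq\Sigma_1\#nT^2$ with $n\geq1$. By the case just proved, $\Sigma_0\#(n-1)T^2$ and $\Sigma_1\#(n-1)T^2$ are isotopic in $X\#(\sxs)$. Induction on $n$ gives $\Sigma_0\simeq\Sigma_1$ in $X\#n(\sxs)$.
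\end{proof}

\section{Limits of the main theorem}\label{sec:examples}

\subsection{Larger peripheral subgroups}
Let $C_h$ be the closed oriented surface of genus $h$, and let $G$ be a finite group. To \emph{stabilize} an epimorphism $\pi_1C_h\to G$ is to compose it with the map $\pi_1C_{h+1}\to\pi_1C_h$ that pinches off a handle. We use a theorem of Livingston \cite{Liv} (see also \cite[\S6]{DT}): two epimorphisms $\pi_1C_h\to G$ that determine the same class in $H_2(G;\Z)$ differ by an orientation-preserving diffeomorphism after sufficiently many stabilizations.

Let $Q=PSL_2(\mathbb F_8)$, a simple group with $H_2(Q;\Z)=0$. We will take $G=Q^N$, so that $H_2(G;\Z)=0$. Call two epimorphisms $\rho,\rho'$ onto $G$ \emph{equivalent} if $\rho'=\theta\rho\varphi_*$, where $\varphi$ is an orientation-preserving diffeomorphism and $\theta$ is an automorphism of $G$ preserving each factor. The next lemma uses the action of the mapping class group on finite simple quotients, as studied in \cite{DT}.

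\begin{lemma}\label{lem:algebra}
For some $N$, there are a closed surface $F$, an epimorphism $\rho\colon\pi_1F\to G=Q^N$, and one-holed tori $H_0,H_1\subset F$ on which $\rho$ is trivial, such that the induced epimorphisms $\pi_1(F/H_0)\to G$ and $\pi_1(F/H_1)\to G$ are not equivalent.
\end{lemma}

\begin{proof}
Choose epimorphisms $f_1,\dots,f_N\colon\pi_1C_3\to Q$, one for each possible kernel. We have $N\ge2$, because $\pi_1C_3$ maps onto a free group of rank three and $Q$ has two generators. By Hall's lemma \cite{Hal}, the maps
\[
\rho_0=(f_1,f_2,f_3,\dots,f_N)\quad\text{and}\quad\rho_1=(f_2,f_1,f_3,\dots,f_N)
\]
are onto $Q^N$. If they were equivalent, some mapping class would permute the $N$ kernels by a transposition. But the mapping class group of $C_3$ is perfect \cite[Theorem~5.2]{FM}, so it acts by even permutations.

By Livingston's theorem, there is a least $k\ge1$ for which the $k$-fold stabilizations of $\rho_0$ and $\rho_1$ are equivalent. Use an equivalence to identify them, and let $H_j$ be the last handle added to $\rho_j$. The conclusion follows from the minimality of $k$.
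\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Take $F$, $\rho$ and $H_j$ from Lemma~\ref{lem:algebra}. Embed $G\times A_5$ in an alternating group $\Gamma=A_m$ as follows. The $j$th factor of $G$ acts on $j$ copies of the projective line over $\mathbb F_8$, the group $A_5$ acts on five further points, and all these sets are disjoint. Since $m>6$, every automorphism of $\Gamma$ is conjugation by a permutation. The factors of $G$ move different numbers of points. So an automorphism of $\Gamma$ that preserves $G$ preserves each factor.

Consider $F=F\times\{\mathrm{pt}\}$ in $V=(F\times T^2)\#\ell(S^1\times S^3)$. Then
\[
\pi_1(V\setminus F)=(\pi_1F\times\langle s,t\rangle)*\mathbb{Z}^{*\ell},
\]
where $\langle s,t\rangle$ is free and the meridian is $[s,t]$. For large $\ell$ there is an epimorphism from this group to $\Gamma$ that restricts to $\rho$ on $\pi_1F$ and sends $s,t$ to noncommuting elements of $A_5$. Let $\mu\ne1$ be the image of the meridian.

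In each $H_j$, choose two simple closed curves that meet once. Push these four curves off $F$ in four distinct constant directions, and surger the pushoffs using the product framings. The radial annuli and the surgery disks form two dual pairs $(D_0,D_0')$ and $(D_1,D_1')$. The four pushoffs lie in the kernel of the map to $\Gamma$. Surger finitely many further circles, away from $F$ and the disks, to kill the rest of this kernel. We obtain a closed 4-manifold $X$ with $\pi_1(X\setminus F)=\Gamma$. Since $\Gamma$ is simple and $\mu\neq1$, the manifold $X$ is simply connected.

Put $\Sigma_j=F_{D_j}$. By Lemma~\ref{lem:dual}, $\Sigma_0\#T^2\simeq F\simeq\Sigma_1\#T^2$. The complement of $\Sigma_j$ has fundamental group $\Gamma$, with peripheral subgroup $G\times\langle\mu\rangle$. Dividing by the meridian gives a map $\pi_1\Sigma_j\to G$, and this is the map induced by $\rho$ on $F/H_j$. External stabilization changes none of these data.

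Suppose that $\Sigma_0\simeq\Sigma_1$ after some external stabilizations. This induces an automorphism of $\Gamma$ that preserves $\mu$ and $G\times\langle\mu\rangle$, and that intertwines the two maps to $G$ through a diffeomorphism $\Sigma_0\to\Sigma_1$. It preserves the commutator subgroup $G$ of $G\times\langle\mu\rangle$, and hence each factor of $G$. This contradicts Lemma~\ref{lem:algebra}. So $\dext=\infty$ and $\dint=1$.
\end{proof}

\subsection{The reverse inequality}
A surface that violates the adjunction inequality singles out metrics with no Seiberg--Witten solutions \cite{KM}. Konno \cite{Kon} built invariants from families of such metrics, and Baraglia \cite{Bar} and Auckly \cite{Auc} used them to obstruct isotopy. To obstruct diffeomorphism, we observe that one surface of large positive square singles out \emph{two} kinds of such metrics, and we count solutions between them.

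Let $Y$ be a closed, simply connected 4-manifold with $b^+\ge3$. We consider only spin$^c$ structures $\s$ of expected dimension $-1$, so that $c_1(\s)^2=2\chi(Y)+3\sigma(Y)-4$. Call a metric \emph{empty} for $\s$ if the unperturbed Seiberg--Witten equations have no solutions, reducible or otherwise.

For empty metrics $x$ and $y$, let $\nu_\s(x,y)\in\Z/2$ count the solutions over a generic path of metrics and perturbations from $x$ to $y$. This count does not depend on the path and is additive under concatenation. It vanishes if $x$ and $y$ are joined by a path of empty metrics. If a diffeomorphism $f$ preserves $\s$, then $\nu_\s(x,f_*x)$ is Ruberman's invariant $SW(f,\s)$ \cite{Rub}.

We need one case of the Baraglia--Konno gluing formula \cite{BK}. Let $M$ be closed and simply connected with $b^+(M)\geq2$, and let $\s_M$ have expected dimension zero. Let $r$ be a diffeomorphism of $\sxs$ that is the identity on a ball and acts by $-1$ on $H_2$. If $\s$ is the sum of $\s_M$ with the spin structure of $\sxs$, then
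\begin{equation}\label{eq:gluing}
SW(\mathrm{id}_M\#r,\s)\equiv SW(M,\s_M)\pmod 2.
\end{equation}

Let $C\subset Y$ be a closed surface of genus $n\ge1$ and square zero. Say that $\s$ \emph{violates} $C$ if $|c_1(\s)\cdot C|>2n-2$. A \emph{shell} for $C$ is the region $[0,1]\times S^1\times C$ between two radii in a trivialized tubular neighborhood. We give it a product metric in which $S^1$ has length one and $C$ has area one and constant curvature. A \emph{$C$-metric} is obtained by extending this metric over $Y$ and then stretching the shell to a sufficiently large length.

\begin{lemma}\label{lem:shell}
Every $C$-metric is empty for all $\s$ that violate $C$. If $C'$ is isotopic to $C$ as an unoriented surface, then any $C$-metric and any $C'$-metric are joined by a path of metrics that are empty for all such $\s$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the curvature of the determinant line of a solution, and let $\mathrm{sc}$ be the scalar curvature. The Weitzenb\"ock formula gives $\|\Omega^+\|^2\le\frac18\int \mathrm{sc}^2$. Also $\|\Omega^+\|^2-\|\Omega^-\|^2=4\pi^2c_1(\s)^2$. Therefore
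\begin{equation}\label{eq:bound}
\|\Omega\|^2\le\frac14\int_Y\mathrm{sc}^2-4\pi^2c_1(\s)^2 .
\end{equation}
Suppose the metric has disjoint shells for $C$ of total length $L$. On them $\mathrm{sc}=-4\pi(2n-2)$. By Cauchy--Schwarz on each copy of $C$, they contribute at least $4\pi^2L(c_1(\s)\cdot C)^2$ to $\|\Omega\|^2$. Hence
\[
L\big((c_1(\s)\cdot C)^2-(2n-2)^2\big)\le\frac1{16\pi^2}\int_{Y\setminus\text{shells}}\mathrm{sc}^2-c_1(\s)^2 .
\]
The right side does not depend on $\s$, and the coefficient of $L$ is at least one when $\s$ violates $C$. So there are no solutions once $L$ exceeds the right side. This is what ``sufficiently large'' means above, and it proves the first claim. The bound is uniform over compact families of metrics outside the shells.

Two $C$-metrics with the same shell are joined by lengthening the shell and interpolating linearly outside it. For two disjoint shells, choose a metric that is a product on both. Starting with the first shell long, lengthen the second and then shorten the first. Finally, an ambient isotopy carries any shell for $C'$ to a shell for $C$ that is disjoint from a given one. This moves a metric through isometric metrics, which remain empty.
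\end{proof}

Now let $Z$ be closed and simply connected with $b^+\ge3$. Let $F\subset Z$ be a closed surface of genus $n\ge1$ and square $2n$ with simply connected complement. Form $Y=Z\#2n\CPbar$, with exceptional spheres $E_1,\dots,E_{2n}$. Tubing $F$ to these spheres gives two surfaces $F_+$ and $F_-$ of genus $n$ and square zero, with
\[
[F_\pm]=[F]\pm\textstyle\sum_i[E_i].
\]
The complement of $F\cup\bigcup_iE_i$ is simply connected, so the isotopy classes of $F_\pm$ do not depend on the tubes \cite{Boy}. Choose an $F_\pm$-metric $x_\pm$, and define
\[
b(Z,F)=\#\{\s \mid \s\text{ violates both }F_+\text{ and }F_-,\text{ and }\nu_\s(x_+,x_-)\ne0\}.
\]

\begin{proposition}\label{prop:invariant}
The number $b(Z,F)$ is finite. It is invariant under diffeomorphisms of pairs that preserve the orientation of $Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shell}, $b(Z,F)$ does not depend on the choice of $x_\pm$. A diffeomorphism of pairs can be isotoped, away from the surface, to match up the balls used for the blow-ups. It then extends over $Y$ and matches up the unoriented surfaces $F_\pm$. It may exchange the two, but $\nu_\s$ is symmetric. This proves invariance.

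For finiteness, fix a path of metrics from $x_+$ to $x_-$. If $\nu_\s(x_+,x_-)\neq0$, then some metric on this path is not empty for $\s$. By \eqref{eq:bound}, $c_1(\s)$ then lies in a bounded subset of $H^2(Y;\mathbb R)$ that does not depend on $\s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exteriors}]
We construct the spheres as in \cite{AKMR,Auc}. Let $X_p$ be the result of a log transform of multiplicity $2p+1$ on an elliptic $K3$ surface. It has $2p+1$ basic classes, each with odd Seiberg--Witten invariant \cite[\S3.3]{GS}, and there is a homeomorphism $h_p\colon X_p\to K3$ \cite{Fre}. The manifold $Z_p=X_p\#(\sxs)$ is diffeomorphic to $Z=K3\#(\sxs)$ \cite{Gom}. Every automorphism of the intersection form of $Z$ is realized by a diffeomorphism \cite{Wal}. So there is a diffeomorphism $\phi_p\colon Z_p\to Z$ that induces the same map on homology as $h_p\#\mathrm{id}$.

Let $S\subset\sxs$ be the graph of $z\mapsto z^n$. This sphere has square $2n$ and meets $\{\mathrm{pt}\}\times S^2$ once, so its complement is simply connected. Regard it as lying in each $Z_p$ and in $Z$, and put $S_p=\phi_p(S)\subset Z$. The homeomorphism $\phi_p\circ(h_p\#\mathrm{id})^{-1}$ carries $S$ to $S_p$ and acts trivially on homology. It is therefore topologically isotopic to the identity \cite{Per,Qui,GGHKP}, so the spheres $S_p$ are topologically isotopic. Their class is primitive and $Z$ is spin, so the class is not characteristic. By \cite{AKMRS}, any two of them have $\dext\le1$.

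Let $F=S\#nT^2\subset Z_p$. We claim that $b(Z_p,F)\ge2p+1$. Complex conjugation in both factors of $\sxs$ acts by $-1$ on $H_2$ and carries $S$ to itself, reversing its orientation. Isotope it away from $S$ to a diffeomorphism $r$ that is the identity on a ball. Write
\[
Y=Z_p\#2n\CPbar=M\#(\sxs),\qquad M=X_p\#2n\CPbar,
\]
and let $f=\mathrm{id}_M\#r$. This diffeomorphism fixes each $E_i$ and, up to an isotopy away from the $E_i$, carries $F$ to $-F$. So $f(F_+)\simeq-F_-$, and we may take $x_-=f_*x_+$.

For a basic class $K$ of $X_p$, let $\s$ be the spin$^c$ structure on $Y$ with $c_1(\s)=K+\sum_iE_i$. It has expected dimension $-1$ and is preserved by $f$. It violates both $F_+$ and $F_-$, because $|c_1(\s)\cdot F_\pm|=2n$. By \eqref{eq:gluing} and the blow-up formula,
\[
\nu_\s(x_+,x_-)=SW(f,\s)\equiv SW(X_p,K)\equiv1\pmod2 .
\]
This proves the claim.

The numbers $b(Z,S_p\#nT^2)=b(Z_p,F)$ are thus finite and unbounded in $p$. Choose an infinite set of $p$ on which they are distinct. Since $\sigma(Z)\neq0$, every diffeomorphism of $Z$ preserves orientation. By Proposition~\ref{prop:invariant}, the corresponding pairs $(Z,S_p\#nT^2)$ are pairwise nondiffeomorphic. In particular, these spheres are not smoothly isotopic, so $\dext=1$.

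Finally, the boundary of each exterior is a circle bundle with nonzero Euler number over a surface of positive genus. Its Seifert fibration is unique up to isotopy \cite{Wald}, so any diffeomorphism between two such boundaries is isotopic to a bundle map. A diffeomorphism of exteriors would therefore extend over the disk bundles to a diffeomorphism of pairs. Hence the exteriors are pairwise nondiffeomorphic.
\end{proof}

\end{document}
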